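\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oF}{\overline{F}}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{Short proofs for perpetuities with gamma-like tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buraczewski, Dyszewski, Iksanov and Marynych [J. Appl. Probab. \textbf{55} (2018), 368--389] proved two theorems stating that the right tail of a perpetuity is asymptotic to a constant multiple of $x^ce^{-bx}$. We give a short proof of each. The theorem for dependent coefficients follows from one identity for tail ratios and dominated convergence. The theorem for a beta distributed discount factor follows from one exponential change of measure, which also removes the integrability conditions of the original result.
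\end{abstract}

\section{Introduction}

Take independent copies $(A_1,B_1),(A_2,B_2),\ldots$ of a random vector $(A,B)$, and write $\Pi_n:=A_1\cdots A_n$, with $\Pi_0:=1$. When the series
\[
X:=\sum_{k\geq 1}\Pi_{k-1}B_k
\]
converges a.s., its sum is known as a \emph{perpetuity}. It has the same distribution as $AY+B$, where $Y$ is a copy of $X$ independent of $(A,B)$.

The tail of $X$ is \emph{gamma-like} if it is asymptotic to a constant multiple of $x^ce^{-bx}$ for some $b>0$ and $c\in\mr$. Denisov and Zwart \cite{DZ} obtained tails of this kind for independent nonnegative $A$ and $B$. Buraczewski, Dyszewski, Iksanov and Marynych \cite{BDIM} then proved two theorems for two-sided $B$. The first allows $A$ and $B$ to be dependent and $A$ to have an atom at $1$. The second concerns beta distributed $A$, in which case $X$ has a heavier tail than $B$.

The first theorem is proved in \cite{BDIM} by squeezing $X$ between two auxiliary Markov chains. The method goes back to Grey \cite{Grey}; see also \cite{DD,PZ}. The proof of the second factorizes the characteristic function of $X$ and then quotes three results on tails: a convolution lemma of Rootz\'en \cite{Rootzen}, an extension of Breiman's lemma \cite{DZ}, and a cancellation theorem of Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite{JMRS}. We know of no other proofs of the two theorems.

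The purpose of this note is to prove both without these tools. Only textbook facts are used, and no result of \cite{BDIM} is assumed. The remaining results of \cite{BDIM}, namely criteria for exponential moments and their application to a proposition of \cite{DZ}, are neither needed nor discussed.

\section{Main results}

Put $\oF(x):=\mmp\{B>x\}$, $x^+:=\max(x,0)$ and $x^-:=\max(-x,0)$. Throughout we assume that
\begin{equation}\label{standing}
\mmp\{0<A\leq 1\}=1,\qquad \mmp\{A=1\}<1,\qquad \me\log(1+B^-)<\infty .
\end{equation}
The middle condition is implicit in \cite{BDIM}, since the series defining $X$ diverges when $A=1$ a.s.\ and $B$ is not identically zero. In both theorems $\oF$ decays exponentially, so $\me\log(1+|B|)<\infty$. Also $\me\log A\in[-\infty,0)$. By the strong law of large numbers and the Borel--Cantelli lemma, $\Pi_{k-1}B_k$ a.s.\ decays geometrically, and $X$ is well defined.

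The first result is Theorem 1 of \cite{BDIM}.

\begin{thm}\label{T1}
Suppose that \eqref{standing} holds and that, for some $a,b>0$ and $c<-1$,
\begin{equation}\label{tail}
\oF(x)\sim ax^ce^{-bx},\quad x\to\infty,\qquad\text{and}\qquad \rho:=\me e^{bB}\one_{\{A=1\}}<1 .
\end{equation}
Suppose also that the limit
\begin{equation}\label{f}
f(y):=\lim_{x\to\infty}\frac{\mmp\{Ay+B>x\}}{\oF(x)}
\end{equation}
exists for every $y\in\mr$. Then $0<\me f(X)<\infty$ and
\[
\mmp\{X>x\}\sim\frac{\me f(X)}{1-\rho}\,\oF(x),\quad x\to\infty .
\]
\end{thm}

The second result contains Theorem 2 of \cite{BDIM}.

\begin{thm}\label{T2}
Suppose that \eqref{standing} holds, that $A$ is independent of $B$ and has density $\lambda u^{\lambda-1}$ on $(0,1)$ for some $\lambda>0$, and that, for some $C,b>0$,
\begin{equation}\label{r}
\oF(x)=Ce^{-bx}+r(x),\quad x\geq0,\qquad \lim_{x\to\infty}e^{bx}r(x)=0 .
\end{equation}
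Then
\[
\mmp\{X>x\}\sim K(x)\,x^{\lambda C}e^{-bx},\quad x\to\infty,
\]
where
\[
K(x):=\frac{Cb^{\lambda C}}{\Gamma(\lambda C+1)}
\exp\bigg(\lambda\int_0^x\frac{e^{by}-1}{y}\,r(y)\,\dd y-\lambda\int_{-\infty}^0\frac{e^{by}-1}{y}\,\mmp\{B\leq y\}\,\dd y\bigg).
\]
\end{thm}

\begin{rem}\label{R1}
In \cite{BDIM} it is additionally assumed that, for some $\varepsilon>0$,
\begin{equation}\label{old}
\int_1^\infty\frac{e^{by}}{y}\,r^+(y)\,\dd y<\infty\qquad\text{and}\qquad \int_1^\infty\frac{e^{(b+\varepsilon)y}}{y}\,r^-(y)\,\dd y<\infty .
\end{equation}
Then $K(x)$ converges to $K:=K(\infty)\in(0,\infty)$, and Theorem \ref{T2} gives $\mmp\{X>x\}\sim Kx^{\lambda C}e^{-bx}$. This is the assertion of \cite{BDIM}, with the same constant. By Theorem \ref{T2}, such a relation holds for some $K\in(0,\infty)$ precisely when $\int_1^xy^{-1}e^{by}r(y)\,\dd y$ has a finite limit as $x\to\infty$.
\end{rem}

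Section \ref{S3} contains two examples which lie outside \eqref{old}. The theorems are proved in Sections \ref{S4} and \ref{S5}, independently of each other. Each of these sections also identifies the ideas taken from earlier work.

\section{Illustrating examples}\label{S3}

Let $A$ be as in Theorem \ref{T2}, and let $B\geq0$ be independent of $A$. In both examples $b=C=1$.

\begin{ex}
If $\oF(x)=(1-1/x)e^{-x}$ for large $x$, then the second condition in \eqref{old} fails for every $\varepsilon>0$. Nevertheless $K(x)$ has a limit $K\in(0,\infty)$, and $\mmp\{X>x\}\sim Kx^\lambda e^{-x}$.
\end{ex}

\begin{ex}
If $\oF(x)=(1+\kappa/\log x)e^{-x}$ for large $x$, with $\kappa\neq0$, then $\log K(x)-\lambda\kappa\log\log x$ has a finite limit. Hence $\mmp\{X>x\}$ is asymptotic to a positive multiple of $x^\lambda(\log x)^{\lambda\kappa}e^{-x}$.
\end{ex}

\section{Proof of Theorem \ref{T1}}\label{S4}

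Since $c<-1$, both $\int_0^\infty e^{by}\oF(y)\,\dd y$ and $\me e^{bB}$ are finite. Moreover, there is a constant $D$ such that
\begin{equation}\label{D}
\oF\big(\max(x-y,\,x/2)\big)\leq De^{by}\,\oF(x),\qquad x\geq2,\ y\in\mr .
\end{equation}
Indeed, $\oF(z)/(z^ce^{-bz})$ is bounded away from $0$ and $\infty$ on $[1,\infty)$, and $z=\max(x-y,x/2)$ satisfies $z^c\leq(x/2)^c$ and $e^{-bz}\leq e^{-b(x-y)}$.

For $x\geq2$ define a random variable $k_x$ and a function $h_x$ by
\[
k_x:=\frac{\oF((x-B)/A)}{\oF(x)}\,\one_{\{B\leq x/2\}},\qquad
h_x(y):=\frac{\mmp\{Ay+B>x,\ B>x/2\}}{\oF(x)} .
\]
As $0<A\leq1$, we have $(x-B)/A\geq x-B\geq x/2$ on $\{B\leq x/2\}$, and $Ay\leq y^+$. So \eqref{D} gives
\begin{equation}\label{dom}
k_x\leq De^{bB},\qquad h_x(y)\leq De^{by^+}.
\end{equation}
By \eqref{tail}, $k_x\to e^{bB}\one_{\{A=1\}}$ a.s.\ as $x\to\infty$. In the definition of $h_x(y)$ the restriction $B>x/2$ is redundant once $x\geq2y^+$. Therefore, by dominated convergence and \eqref{f},
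\begin{equation}\label{lim}
\me k_x\to\rho,\qquad h_x(y)\to f(y),\qquad x\to\infty .
\end{equation}

For a random variable $Y$ write $u_Y(x):=\mmp\{Y>x\}/\oF(x)$, $x\in\mr$. Let $Y$ be independent of $(A,B)$. Split the event $\{AY+B>x\}$ according to whether $B\leq x/2$ or not. Conditioning on $(A,B)$ in the first case and on $Y$ in the second, we obtain
\begin{equation}\label{id}
u_{AY+B}(x)=\me\Big[k_x\,u_Y\Big(\frac{x-B}{A}\Big)\Big]+\me h_x(Y),\qquad x\geq 2.
\end{equation}
We use this identity twice.

\medskip\noindent{\sc Step 1: $u_X$ is bounded.}
By \eqref{lim} there are $\theta<1$ and $x_0\geq2$ with $\me k_x\leq\theta$ for $x\geq x_0$. If $u_Y\leq M$ on $\mr$, then
\begin{equation}\label{omega}
\me e^{bY^+}\leq\omega(M):=1+b\int_0^\infty e^{by}\min\big(1,M\oF(y)\big)\,\dd y .
\end{equation}
By dominated convergence $\omega(M)/M\to0$ as $M\to\infty$. Fix $M\geq1/\oF(x_0)$ with $D\omega(M)\leq(1-\theta)M$. Then $u_Y\leq M$ implies $u_{AY+B}\leq M$. Indeed, for $x\geq x_0$ formulas \eqref{id}, \eqref{dom} and \eqref{omega} give
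\[
u_{AY+B}(x)\leq\theta M+D\omega(M)\leq M,
\]
while for $x<x_0$ we have $u_{AY+B}(x)\leq1/\oF(x_0)\leq M$.

Let $X_n:=\sum_{k=1}^n\Pi_{k-1}B_k$. Then $X_0=0$ satisfies $u_{X_0}\leq1/\oF(0)\leq M$, and $X_{n+1}$ is distributed as $AY+B$ with $Y$ a copy of $X_n$ independent of $(A,B)$. By induction $u_{X_n}\leq M$ for all $n$. Since $X_n\to X$ a.s., Fatou's lemma gives $u_X\leq M$.

\medskip\noindent{\sc Step 2: $u_X$ converges.}
Let $\ell_*$ and $\ell^*$ be the lower and upper limits of $u_X$ at $\infty$; they are finite by Step 1. Apply \eqref{id} with $Y$ a copy of $X$, so that its left-hand side is $u_X(x)$. The first term on the right lies between $\me k_x\cdot\inf_{z\geq x/2}u_X(z)$ and $\me k_x\cdot\sup_{z\geq x/2}u_X(z)$. Since $\me e^{bX^+}\leq\omega(M)<\infty$, the second term tends to $\me f(X)<\infty$ by \eqref{dom}, \eqref{lim} and dominated convergence. Hence
\[
\rho\ell_*+\me f(X)\leq\ell_*\leq\ell^*\leq\rho\ell^*+\me f(X),
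\]
and so $\ell_*=\ell^*=\me f(X)/(1-\rho)$. This limit is positive because $Ay\geq-y^-$ implies $f(y)\geq e^{-by^-}$. \qed

\medskip
The splitting in \eqref{id} and the bounds \eqref{dom} are close to those in the one-step lemma of \cite{BDIM}. The search for an upper bound preserved by $Y\mapsto AY+B$ is Grey's idea \cite{Grey}, and the induction resembles the proof of Kesten's bound for convolution powers \cite[Chapter IV]{AN}. Comparing upper and lower limits in a fixed point equation is also a standard device.

The saving comes from two points. First, \eqref{id} does not require $u_Y$ to converge, so it can be applied to $X$ itself. This removes the upper and lower Markov chains of \cite{BDIM}, the recursions for their tail constants, and the passage to the limit in these recursions, for which the continuity of the law of $X$ was invoked. Second, a crude bound on $u_X$ is now enough, and $\omega(M)=o(M)$ supplies it without the construction of a dominating random variable.

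\begin{rem}
It is noted in \cite{BDIM} that the first condition in \eqref{tail} can be relaxed to convolution equivalence: $\oF(x-y)\sim e^{by}\oF(x)$ for every $y$, and $\mmp\{B_1^++B_2^+>x\}/\oF(x)\to2\me e^{bB^+}<\infty$. The proof above covers this case after a small change. Choose $t=t(x)\to\infty$ with $t\leq x/2$ so slowly that the first relation holds uniformly in $y\in[0,t]$. Then $\mmp\{B_1^++B_2^+>x,\ B_1\leq t\}\sim\me e^{bB^+}\oF(x)$, and the second relation gives
\[
\delta(x):=\mmp\{B_1+B_2>x,\ B_1>t,\ B_2>t\}/\oF(x)\to0 .
\]
Replace $x/2$ by $t$ in $k_x$, and take $h_x(y):=\one_{\{y\leq t\}}\mmp\{Ay+B>x\}/\oF(x)$. For large $x$ we have $k_x\leq2e^{bB^+}$ and $h_x(y)\leq2e^{by^+}$, and \eqref{lim} still holds. The event $\{B>t,\,Y>t\}$ adds to \eqref{id} a term lying between $0$ and $\delta(x)\sup u_Y$. Both steps now go through, with $\theta$ and $x_0$ chosen so that $\me k_x+\delta(x)\leq\theta$ for $x\geq x_0$.
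\end{rem}

\section{Proof of Theorem \ref{T2}}\label{S5}

We use two classical facts.
\begin{itemize}
\item \emph{Campbell's formula} \cite[Section 3.2]{Kingman}. If $(\xi_k)$ is a Poisson process with intensity measure $\mu$, and $\varphi$ is a real function with $\int|e^\varphi-1|\,\dd\mu<\infty$, then $\me\exp\sum_k\varphi(\xi_k)=\exp\int(e^\varphi-1)\,\dd\mu$.
\item \emph{The continuity theorem} \cite{Curtiss}. If $\me e^{sW_n}\to\me e^{sW}<\infty$ for all $s$ in a neighbourhood of $0$, then $W_n\to W$ in distribution.
\end{itemize}
Put $\alpha:=\lambda C$ and $S:=\sum_{k\geq1}\Pi_kB_{k+1}$, so that $X=B_1+S$ with independent summands. Let $g(s):=\me e^{sS}$.

\medskip\noindent{\sc Step 1: the behaviour of $g$ near $b$.}
Since $-\log A$ is exponential with rate $\lambda$, the points $(\Pi_k,B_{k+1})$, $k\in\mn$, form a Poisson process on $(0,1)\times\mr$ with intensity $\lambda u^{-1}\dd u\,\mmp\{B\in\dd z\}$. For $0<s<b$, Campbell's formula with $\varphi(u,z)=suz$ and the substitution $y=uz$ give
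\[
\frac{\log g(s)}{\lambda}=\me\int_0^B\frac{e^{sy}-1}{y}\,\dd y
=\int_0^\infty\frac{e^{sy}-1}{y}\,\oF(y)\,\dd y-\int_{-\infty}^0\frac{e^{sy}-1}{y}\,\mmp\{B\leq y\}\,\dd y .
\]
The formula applies because the last two integrals are finite. For the first this follows from $s<b$. The second increases as $s\uparrow b$ to its value at $s=b$, which is finite because $\me\log(1+B^-)<\infty$.

Insert \eqref{r} into the first integral and take $s=b-t/x$ with $t>0$ fixed. The term $Ce^{-by}$ contributes the Frullani integral $C\log(b/(b-s))=C\log(bx/t)$. The contribution of $r$ differs from $\int_0^xy^{-1}(e^{by}-1)r(y)\,\dd y$ by
\[
\int_0^\infty\frac{e^{-tv}-\one_{\{v\leq1\}}}{v}\,e^{bxv}r(xv)\,\dd v-\int_x^\infty\frac{r(y)}{y}\,\dd y .
\]
This tends to $0$ as $x\to\infty$ by dominated convergence, since $e^{by}r(y)$ is bounded and vanishes at $\infty$. Thus, for every $t>0$,
\begin{equation}\label{g}
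g(b-t/x)\sim\frac{\Gamma(\alpha+1)}{C}\,K(x)\Big(\frac xt\Big)^{\alpha},\quad x\to\infty .
\end{equation}

\medskip\noindent{\sc Step 2: change of measure.}
For $x\geq2/b$, let $W_x$ have the distribution of $S/x$ under the probability measure with density $e^{(b-1/x)S}/g(b-1/x)$. By \eqref{g}, for $|s|<1$,
\[
\me e^{sW_x}=\frac{g(b-(1-s)/x)}{g(b-1/x)}\to(1-s)^{-\alpha},\quad x\to\infty .
\]
Hence $W_x$ converges in distribution to a random variable $W$ with density $w^{\alpha-1}e^{-w}/\Gamma(\alpha)$ on $(0,\infty)$.

Put $q(z):=e^{bz}\oF(z)$. This function is bounded, tends to $C$ at $+\infty$, and satisfies $q(z)\leq e^{bz}$. Conditioning on $S$, we get
\begin{equation}\label{tilt}
e^{bx}\,\mmp\{X>x\}=\me\big[e^{bS}q(x-S)\big]=g(b-1/x)\,\me\big[e^{W_x}q\big(x(1-W_x)\big)\big].
\end{equation}
The functions $w\mapsto e^wq(x(1-w))$ are uniformly bounded: by $e\sup q$ for $w\leq1$, and by $e^{w-bx(w-1)}\leq e$ for $w>1$. Along any sequence $x\to\infty$ we may assume, by Skorokhod's representation, that $W_x\to W$ a.s. Then $q(x(1-W_x))\to C\one_{\{W<1\}}$ a.s., because $\mmp\{W=1\}=0$. By bounded convergence, the last expectation in \eqref{tilt} tends to
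\[
C\,\me e^W\one_{\{W<1\}}=\frac{C}{\Gamma(\alpha)}\int_0^1w^{\alpha-1}\,\dd w=\frac{C}{\Gamma(\alpha+1)} .
\]
Together with \eqref{g} for $t=1$, this gives $e^{bx}\,\mmp\{X>x\}\sim K(x)x^\alpha$. \qed

\medskip
The formula for $g$ is well known; \cite{BDIM} starts from its version for characteristic functions. Step 2 adapts Feller's proof of Karamata's Tauberian theorem \cite[Section XIII.5]{Feller}. Gamma limits of exponentially tilted distributions were studied by Balkema, Kl\"uppelberg and Resnick \cite{BKR}. For the same $A$ and for $B$ bounded from above, A.~Iksanov and O.~Iksanov \cite{II} recently found the tail of $X$ by a change of measure with a Gaussian limit. In the present setting weak convergence suffices, because convolution with the law of $B$ turns the tail into the bounded expectation in \eqref{tilt}. The remainder $r$ is never split into its positive and negative parts, so no factor has to be cancelled. That cancellation is the step of \cite{BDIM} which requires $\varepsilon>0$ in \eqref{old}.

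\end{document}
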